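\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz,hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ttor}{(\bC^\ast)^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\sC}{\mathscr{C}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Cr}{cr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Remark}[Proposition]{Remark}

\title[Patchworking Log-critical loci]{A short proof of the patchworking theorem for Log-critical loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the patchworking theorem of Lang and Renaudineau for the Log-critical locus of curves in $\ttor$. Near a node of the limit curve, the logarithmic Gauss map rescales to $a\xi+b/\xi$, and this determines exactly the parameters for which the patchworking takes place. They form an open set whose relative area tends to $1$ at the origin. The original statement says that this set is dense, and we show by an example that this is false in general. The same proof yields the tropical limit of the Log-inflection points.
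\end{abstract}

\maketitle

\section{Introduction}

The \emph{Log-critical locus} $\Cr(C)$ of a smooth curve $C$ in a toric surface is the closure of the set of points of $C\cap\ttor$ at which
\[
\Log(z,w)=(\log|z|,\log|w|)
\]
does not restrict to a local diffeomorphism from $C$ to $\bR^2$. Mikhalkin \cite{Mikh} identified it with the preimage of $\bR P^1$ under the logarithmic Gauss map $\gamma:C\to\bC P^1$. It contains the real part of $C$ when $C$ is real. The classification of the pairs $(C,\Cr(C))$, initiated by Lang \cite{L19}, is thus a companion of Hilbert's sixteenth problem.\smallskip

Lang and Renaudineau \cite{LR} brought Viro's patchworking method \cite{Viro} to this problem. A Viro polynomial defines a family of curves $C_t$ degenerating to a nodal curve $C_0$. Assume that the components of $C_0$ have smooth Log-critical loci. According to \cite[Theorem 1]{LR}, for $t$ in a dense open subset of a small punctured disc, one obtains $\Cr(C_t)$ by joining these loci across every node.\footnote{All statements and numbers quoted from \cite{LR} are those of the arXiv version. We have not compared it with the text of the journal.} The proof locates the ramification points of $\gamma$ near a node. For this, it applies the Newton-Puiseux Theorem to the space curve cut out by the Viro polynomial and a Jacobian determinant, which requires a study of two Newton polyhedra and several cases.\smallskip

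The purpose of this note is to replace that analysis by one formula. Near a node, the family is $\{xy=t^\kappa\}$, and the chain rule gives
\[
\gamma=xP+yQ,
\]
where $P$ and $Q$ take non-zero values $a$ and $b$ at the node. Put $x=t^{\kappa/2}\xi$. Then $t^{-\kappa/2}\gamma$ tends to the Joukowski map $a\xi+b/\xi$, whose two critical points are non-degenerate and therefore persist. The only tools we need are the implicit function theorem, the argument principle and the flow of a vector field. No result of \cite{LR} is used.\smallskip

The precise statements are in Section \ref{sec:main}. Let us first illustrate them with the function
\[
z\mapsto z+t/z+ct
\]
on the annulus $|t|\leqslant|z|\leqslant1$. Its branch values are $ct\pm2\sqrt t$. The preimage of $\bR$ consists of two arcs crossing the annulus exactly when these values lie on opposite sides of $\bR$. If $c=0$, this happens unless $t>0$. If $c=i$, both values lie above $\bR$ for all $t$ in a thin \emph{open} region around the positive axis.

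The second behaviour occurs for actual Viro polynomials, see Theorem \ref{thm:example}. Hence \emph{the density claimed in \cite[Theorem 1]{LR} is false in general}. Under the original hypotheses, we prove the rest of that statement, and we replace density by an estimate with optimal exponent. We also show that $\Cr(C_t)$ is indeed smooth for $t$ in a dense open set. The appendix characterises the polynomials for which the original wording holds.\smallskip

Several ingredients come from earlier work. Reading the topology near a node from the position of two branch values is the strategy of \cite{LR}, which builds on \cite{L19}. Mikhalkin and Renaudineau \cite{MR}, who treat Log-inflection points for non-singular tropical limits, already cut the curve along the preimage under $\gamma$ of a small circle. For nodes inside $\ttor$, where the local model is different, Lang \cite{L19} uses a rescaling by $|t|^{1/2}$ and transport along the level sets of $\gamma$. Magnifying a point of a toric divisor is also the idea of Shustin's refinements \cite[Section 3.5]{Shu}.

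\tableofcontents

\section{Setting}

\subsection{Viro polynomial}\label{sec:viro}

Let $\Delta\subset\bR^2$ be a lattice polygon and $X_\Delta$ its toric surface. Let $\nu:\Delta\to\bR$ be a convex piecewise affine function, integer at lattice points, whose domains of linearity are lattice polygons $\Delta_k$. Each $\Delta_k$ contains a lattice triangle of area $1/2$, so $\nu|_{\Delta_k}$ has integer coefficients. A \emph{Viro polynomial} is an expression
\[
f_t(z,w)=\sum_{(m,n)\in\Delta\cap\bZ^2}a_{m,n}\,t^{\nu(m,n)}z^mw^n .
\]
Let $C^k\subset X_{\Delta_k}$ be the curve defined by $f^{\Delta_k}:=\sum_{(m,n)\in\Delta_k}a_{m,n}z^mw^n$. We call $f_t$ \emph{non-degenerate} if every $C^k$ is smooth and transverse to the toric boundary. As usual, this includes that $C^k$ avoids the fixed points of the torus.

The polyhedron lying above the graph of $\nu$ defines a toric $3$-fold $X$, on which $t$ is a proper map to $\bC$. The fibre of $t$ is $\bigcup_kX_{\Delta_k}$ over $0$ and $X_\Delta$ elsewhere. The polynomial $f_t$ defines a surface $\sC\subset X$, whose fibres we denote by $C_t$. If $f_t$ is non-degenerate, then $C_0=\bigcup_kC^k$ is nodal. Its nodes lie on the divisors of the interior edges of the subdivision, and an edge of lattice length $\mu$ carries $\mu$ of them.

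To \emph{normalise} $f_t$ means to apply a monomial change of the coordinates $(z,w)$, to multiply $z$ and $w$ by integer powers of $t$, and to multiply $f_t$ by a monomial in $z,w,t$. In this way, we may move $\Delta$ by any lattice automorphism and subtract from $\nu$ any integer affine function.

\subsection{Logarithmic Gauss map}\label{sec:gauss}

The \emph{logarithmic Gauss map} of a smooth curve $\{f=0\}$ is
\[
\gamma=[\,z\partial_zf:w\partial_wf\,],
\]
and its ramification points are the \emph{Log-inflection points}. We write $\gamma_t$ for the map of $C_t$. A normalisation changes it by a real projective transformation only.

Assume that $f_t$ is non-degenerate and let $q\in C^k$ be a smooth point of $C_0$. Normalise so that $\nu=0$ on $\Delta_k$. If $q$ lies on the divisor of an edge $e\subset\partial\Delta$, arrange also that $e\subset\{m=0\}$ and $\Delta\subset\{m\geqslant0\}$. Then $(z,w,t)$ are coordinates on $X$ near $q$, and $f_0=f^{\Delta_k}$. By non-degeneracy, $z\partial_zf_0$ and $w\partial_wf_0$ do not both vanish at $q$. So near $q$ the surface $\sC$ is smooth, $t$ is a submersion, and the maps $\gamma_t$ form a holomorphic map $\gamma$ on $\sC$. Its restriction $\gamma_0$ to $C^k$ is the logarithmic Gauss map of $C^k$. If $q$ lies on the divisor of $e$, then $\gamma_0(q)=[0:1]$ is real.

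\subsection{Log-critical locus}\label{sec:crit}

We have $\Cr(C)=\gamma^{-1}(\bR P^1)$ by \cite{Mikh}, and we set $\Cr(C_0):=\bigcup_k\Cr(C^k)$. At a point of $\Cr(C)$ where $\gamma$ has local degree $d$, this locus has the form $\{\Im\zeta^d=0\}$. It is therefore smooth if and only if $\gamma$ is unramified over $\bR P^1$. In that case, a fixed orientation of $\bR P^1$ orients it. Following \cite{LR}, we call $f_t$ \emph{Log non-degenerate} if it is non-degenerate and every $\Cr(C^k)$ is smooth.

A node of $C_0$ then has a neighbourhood made of two discs with a common centre, and $\Cr(C_0)$ meets each disc in an oriented diameter. We replace the two discs by an annulus with the same boundary, and the two diameters by two disjoint oriented arcs with the same initial and final points. The result is the \emph{connected deformation} of \cite{LR} if each arc joins the two boundary circles. We call it the \emph{split deformation} if each arc returns to the circle where it starts, see Figure \ref{fig:def}.

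\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (0,0) circle (0.5); \draw (0,0) circle (1.6);
\draw[very thick] (0.5,0)--(1.6,0) (-0.5,0)--(-1.6,0);
\begin{scope}[xshift=5cm]
\draw (0,0) circle (0.5); \draw (0,0) circle (1.6);
\draw[very thick] (0.5,0) .. controls (1.2,-1.2) and (-1.2,-1.2) .. (-0.5,0);
\draw[very thick] (1.6,0) .. controls (0.7,1.3) and (-0.7,1.3) .. (-1.6,0);
\end{scope}
\end{tikzpicture}
\caption{Connected (left) and split (right) deformations.}
\label{fig:def}
\end{figure}

\subsection{Tropical limit of Viro polynomials}

The \emph{tropical limit} of points $q_t\in\ttor$ is the limit of $-\Log(q_t)/\log|t|$ as $t\to0$. The tropical limit of the curves $C_t$ is the graph $\Gamma\subset\bR^2$ dual to the subdivision, see \cite{BIMS}. Its vertices are the gradients of the functions $\nu|_{\Delta_k}$. Two of them are joined by a bounded edge of multiplicity $\mu$ when the corresponding polygons share an edge of lattice length $\mu$. Normalisations act on tropical limits by affine maps of $\bR^2$.

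\section{Main results}\label{sec:main}

Here is the patchworking theorem.

\begin{theorem}\label{thm:patchwork}
Let $f_t$ be a Log non-degenerate Viro polynomial. There exist $\eps>0$ and open sets $U\subset V\subset\{0<|t|<\eps\}$ with the following properties.
\begin{enumerate}
\item[(a)] For $0<|t|<\eps$, the locus $\Cr(C_t)$ is smooth if and only if $t\in V$. The set $V$ is dense.
\item[(b)] For $t\in V$, the pair $(C_t,\Cr(C_t))$ arises from $(C_0,\Cr(C_0))$ by a connected or a split deformation at each node. All these deformations are connected if and only if $t\in U$.
\item[(c)] There are a finite set $\Theta\subset\bR/2\pi\bZ$ and a constant $K$ such that $U$ contains every $t$ with
\[
0<|t|<\eps\quad\text{and}\quad\dist(\arg t,\Theta)>K|t|^{1/2}.
\]
\end{enumerate}
\end{theorem}

\begin{Remark}
By (c), the set $U$ contains an initial segment of every ray from the origin, with finitely many exceptions. Its complement in the disc of radius $\delta$ has relative area $O(\delta^{1/2})$. The exact description of $U$ is \eqref{eq:UV} below.
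\end{Remark}

In this notation, \cite[Theorem 1]{LR} asserts that $U$ is dense. The next result shows that it need not be, and that the exponent $1/2$ in (c) cannot be increased.

\begin{theorem}\label{thm:example}
The Viro polynomial
\[
f_t=t+z\,(w-1-z-iz^2)
\]
is Log non-degenerate, and the connected deformation turns $\Cr(C_0)$ into one circle. However, $\Cr(C_t)$ consists of two disjoint circles for all small $t\neq0$ with $|\arg t|<|t|^{1/2}$.
\end{theorem}

\begin{Remark}
The construction of plane curves with a prescribed number of Log-critical components in \cite[Theorem 2]{LR} uses a single parameter $t\in U$. It is not affected by the failure of density.
\end{Remark}

Our proof also recovers \cite[Theorem 3]{LR}, which was first obtained in \cite{MR} for non-singular $\Gamma$.

\begin{theorem}\label{thm:tropical}
Let $f_t$ be a Log non-degenerate Viro polynomial. The midpoint of a bounded edge of $\Gamma$ of multiplicity $\mu$ is the tropical limit of exactly $2\mu$ Log-inflection points of $C_t$. All other Log-inflection points tend tropically to vertices of $\Gamma$.
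\end{theorem}

\section{Proofs of Theorems \ref{thm:patchwork} and \ref{thm:tropical}}\label{sec:proof}

Let $f_t$ be Log non-degenerate and let $p$ be a node of $C_0$, lying on the divisor of an edge $e$. Normalise so that $e\subset\{m=0\}$ and $\nu=\max(0,-\kappa m)$ on the two polygons adjacent to $e$, where $\kappa\geqslant1$ is an integer. With
\[
x:=z,\qquad y:=t^\kappa/z,
\]
the affine chart of $X$ attached to $e$ is $\{(x,y,w,t)\mid xy=t^\kappa,\ w\neq0\}$, and $p=(0,0,w_0,0)$. Near $p$, we view $\gamma$ as the function $z\partial_zf_t/(w\partial_wf_t)$.

\begin{Lemma}\label{lem:form}
The functions $(x,y,t)$ identify a neighbourhood of $p$ in $\sC$ with a neighbourhood of $0$ in $\{xy=t^\kappa\}\subset\bC^3$. On this neighbourhood,
\begin{equation}\label{eq:form}
\gamma=xP+yQ,
\end{equation}
where $P$ and $Q$ are holomorphic near $0\in\bC^3$, and $a:=P(0)$ and $b:=Q(0)$ are non-zero.
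\end{Lemma}

\begin{proof}
By convexity, $\nu\geqslant\max(0,-\kappa m)$ on all of $\Delta$. Write $t^\nu z^m$ as $t^\nu x^m$ if $m\geqslant0$, and as $t^{\nu+\kappa m}y^{-m}$ if $m<0$. This gives $f_t=F(x,y,w,t)$ with $F\in\bC[x,y,w^{\pm1},t]$. By transversality, $w_0$ is a simple root of $F(0,0,w,0)$. Hence we can solve $F=0$ near $p$ for $w$ as a holomorphic function of $(x,y,t)$, which proves the first claim.

Since $z\partial_z=x\partial_x-y\partial_y$, formula \eqref{eq:form} holds with
\[
P=\frac{\partial_xF}{w\,\partial_wF},\qquad Q=-\frac{\partial_yF}{w\,\partial_wF}.
\]
On the two branches of $C_0$ at $p$, it reads $\gamma_0=ax+O(x^2)$ and $\gamma_0=by+O(y^2)$. The value $\gamma_0(p)=0$ is real, so neither branch is ramified at $p$, by Log non-degeneracy. Thus $ab\neq0$.
\end{proof}

For small $r>0$, put $A_t:=\{xy=t^\kappa,\ |x|\leqslant r,\ |y|\leqslant r\}\subset C_t$. For small $t\neq0$, this is an annulus with coordinate $z$, while $A_0$ is a union of two discs.

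\begin{Lemma}\label{lem:two}
Let $h$ be any function of the form \eqref{eq:form} with $ab\neq0$, and let $r$ be small enough. There is a closed disc $D\subset\bC$ centred at $0$ such that, for small $t$ and all $g\in D$, the function $h-g$ has no zero on $\partial A_t$. It has exactly two zeros in $A_t$ if $t\neq0$, and exactly one in each disc of $A_0$, counted with multiplicity.
\end{Lemma}

\begin{proof}
Take $r$ such that $|P-a|\leqslant|a|/2$ and $|Q-b|\leqslant|b|/2$ for $|x|,|y|,|t|\leqslant r$. Let $D$ have radius $r\min(|a|,|b|)/4$. On the circle $|x|=r$, we have $|y|=|t|^\kappa/r$, so that
\[
|h-g-ax|\leqslant\tfrac34|ax|+|yQ|<|ax|
\]
for small $t$. Hence $h-g$ winds once around $0$ along this component of the oriented boundary of $A_t$. By symmetry, the same holds along $|y|=r$. The argument principle concludes the proof.
\end{proof}

Fix $r$ small enough for the two uses of Lemma \ref{lem:two} below, and let $D$ be the disc given by $h=\gamma$. We call $N_t:=A_t\cap\gamma^{-1}(D)$ the \emph{neck} at $p$. For small $t\neq0$, the map $\gamma_t:N_t\to D$ is a branched double cover. The set $N_0$ consists of two copies of $D$ glued at their centres. The next statement contains \cite[Theorem 4]{LR}.

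\begin{theorem}\label{thm:asymptotic}
For small $t=s^2\neq0$, the map $\gamma_t$ has exactly two ramification points in $N_t$, both simple. Their coordinates $z_\pm$ and their images $\beta_\pm$ are holomorphic functions of $s$ near $0$, and
\[
z_\pm=\pm\xi_0\,s^\kappa\,(1+O(s)),\qquad\beta_\pm=\pm\lambda\,s^\kappa\,(1+O(s)),
\]
where $\xi_0^2=b/a$ and $\lambda=2a\xi_0\neq0$.
\end{theorem}

\begin{proof}
With $\partial:=x\partial_x-y\partial_y$, we have
\[
z\,\frac{d\gamma_t}{dz}=x\,(P+\partial P)+y\,(-Q+\partial Q).
\]
This is again of the form \eqref{eq:form}, with constants $a$ and $-b$. By Lemma \ref{lem:two}, it has exactly two zeros in $A_t$. To find them, set $x=s^\kappa\xi$ and $y=s^\kappa/\xi$. Then $\gamma_t=s^\kappa J(\xi,s)$, where
\[
J(\xi,s)=\xi\,P(s^\kappa\xi,s^\kappa/\xi,s^2)+\xi^{-1}Q(s^\kappa\xi,s^\kappa/\xi,s^2)
\]
is holomorphic near $\bC^*\times\{0\}$. The function $J(\xi,0)=a\xi+b/\xi$ has the non-degenerate critical points $\pm\xi_0$, with values $\pm\lambda$. By the implicit function theorem, they extend to critical points $\xi_\pm(s)$ of $J(\cdot,s)$, holomorphic in $s$. We obtain $z_\pm=s^\kappa\xi_\pm(s)$ and $\beta_\pm=s^\kappa J(\xi_\pm(s),s)$. These two points are distinct and lie in $N_t$ for small $s\neq0$.
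\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:patchwork}]
Choose disjoint necks at all the nodes, and take $\eps$ small enough for what follows.\smallskip

\emph{Outside the necks.} Let $C_t'$ be the closure of the complement of the necks in $C_t$. By Section \ref{sec:gauss}, these surfaces form a proper smooth family over $\{|t|<\eps\}$. The map $\gamma_0$ is unramified along the compact set $Z:=\partial C_0'\cup(\Cr(C_0)\cap C_0')$. So $(\gamma,t)$ are local coordinates on $\sC$ at each point of $Z$. With a partition of unity, lift the two real coordinate vector fields of the $t$-plane to vector fields near $C_0'$ that annihilate $\gamma$ near $Z$. For small $t$, their flows give a diffeomorphism $C_0'\to C_t'$ that preserves $\gamma$ near $Z$. By compactness, $\gamma$ stays away from $\bR P^1$ elsewhere. Hence this diffeomorphism identifies the oriented Log-critical loci.\smallskip

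\emph{Inside a neck.} For $t\neq0$, the double cover $N_t\to D$ has the two simple branch values $\beta_\pm$. Thus $N_t$ is an annulus, and each of its boundary circles maps bijectively to $\partial D$. The set $\Cr(C_t)\cap N_t$ is the preimage of the diameter $I:=D\cap\bR$. It is singular if $\beta_+$ or $\beta_-$ is real. Otherwise, it consists of two disjoint lifts of $I$.

In the latter case, close $I$ into a loop with the upper half of $\partial D$. A lift of this half circle stays on one boundary circle of $N_t$. So the lifts of $I$ join the two boundary circles if and only if the loop has non-trivial monodromy, that is, if and only if it surrounds exactly one of $\beta_\pm$. The deformation is therefore connected if $\Im\beta_+\cdot\Im\beta_-<0$, and split if $\Im\beta_+\cdot\Im\beta_->0$.\smallskip

\emph{The parameters.} At each node, the unordered pair $\{\beta_+,\beta_-\}$ depends only on $t$. Define the open subsets
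\begin{equation}\label{eq:UV}
\begin{aligned}
V&:=\{\,t\mid\Im\beta_+\cdot\Im\beta_-\neq0\text{ at every node}\,\},\\
U&:=\{\,t\mid\Im\beta_+\cdot\Im\beta_-<0\text{ at every node}\,\}
\end{aligned}
\end{equation}
of $\{0<|t|<\eps\}$. The $\beta_\pm$ are non-constant holomorphic functions of $s$, so each is real only on a nowhere dense set. Hence $V$ is dense, and (a) and (b) are proved.

Let $\Theta$ be the finite set of angles $\theta$ such that $\lambda^2e^{i\kappa\theta}>0$ at some node. At every node, we have
\[
|\Im(\lambda s^\kappa)|\geqslant\tfrac1\pi\,|\lambda s^\kappa|\,\dist(\arg t,\Theta)
\quad\text{and}\quad
|\beta_\pm\mp\lambda s^\kappa|\leqslant M\,|\lambda s^\kappa|\,|t|^{1/2}
\]
for some constant $M$. The first inequality follows from $|\sin(\phi/2)|\geqslant|\phi|/\pi$, applied to $\phi=\arg(\lambda^2t^\kappa)\in[-\pi,\pi]$. The second is Theorem \ref{thm:asymptotic}. If $\dist(\arg t,\Theta)>\pi M|t|^{1/2}$, then $\Im\beta_\pm$ has the sign of $\pm\Im(\lambda s^\kappa)\neq0$, and $t\in U$. This proves (c).
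\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tropical}]
In the coordinates used at $p$, the edge of $\Gamma$ dual to $e$ joins $(0,0)$ to $(-\kappa,0)$. At the two ramification points in the neck, $w$ tends to $w_0\neq0$ and $|z|\sim|\xi_0|\,|t|^{\kappa/2}$. Their tropical limit is the midpoint $(-\kappa/2,0)$. The $\mu$ nodes on the divisor of $e$ give $2\mu$ such points.

The ramification points outside the necks accumulate only at ramification points of $\gamma_0$ in $C_0'$. Such a point lies in the open torus of some $X_{\Delta_k}$, because $\gamma_0$ is real on the toric boundary. Once $\nu=0$ on $\Delta_k$, the coordinates $z$ and $w$ of the nearby points stay in a compact subset of $\bC^*$. Their tropical limit is then $(0,0)$, the vertex dual to $\Delta_k$.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}

\begin{proof}
Here $\nu=\max(0,1-m)$, and the subdivision consists of
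\[
\Delta_1=\conv\{(0,0),(1,0),(1,1)\}\quad\text{and}\quad\Delta_2=\conv\{(1,0),(3,0),(1,1)\}.
\]
The curves $C^1$ and $C^2$ are the graphs $w=1-1/z$ and $w=1+z+iz^2$. They are smooth and meet in a single node. They are transverse to the boundary, since $1+z+iz^2$ has simple roots and all other edges have lattice length $1$.

On a graph $w=w(z)$, we have $-\gamma=zw'/w$. On $C^1$, this is the isomorphism $1/(z-1)$, so $\Cr(C^1)$ is a circle. On $C^2$, it is the double cover $(z+2iz^2)/(1+z+iz^2)$. Its fibre over $g$ is given by $i(2-g)z^2+(1-g)z-g=0$, and the discriminant vanishes when
\[
(g-1)^2=\frac{16-4i}{17}.
\]
The two branch values lie strictly on opposite sides of $\bR$, so $\Cr(C^2)$ is also a single smooth circle. Hence $f_t$ is Log non-degenerate. The connected deformation merges the two circles into one, and the split deformation leaves two.

The curve $C_t$ is the graph $w=1+z+iz^2-t/z$, and $\kappa=1$. With $t=s^2$ and $z=s\xi$, we find
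\[
-J(\xi,s)=\frac{\xi+\xi^{-1}+2is\xi^2}{1+s(\xi-\xi^{-1})+is^2\xi^2}
=\xi+\xi^{-1}+s\,(2i\xi^2-\xi^2+\xi^{-2})+O(s^2).
\]
The critical points are $\xi_\pm=\pm1+O(s)$, and $\xi_\pm+\xi_\pm^{-1}=\pm2+O(s^2)$. Therefore
\[
-\beta_\pm=\pm2s+2is^2+O(s^3).
\]
If $|\arg t|<|t|^{1/2}$, we can take $s=\rho e^{i\phi}$ with $\rho>0$ and $|\phi|<\rho/2$. For both signs and small $\rho$, we get
\[
-\Im\beta_\pm=\pm2\rho\sin\phi+2\rho^2\cos2\phi+O(\rho^3)\geqslant\rho^2+O(\rho^3)>0.
\]
By \eqref{eq:UV}, we have $t\in V\setminus U$, so the deformation is split.
\end{proof}

\begin{Remark}
The proof of \cite[Theorem 1]{LR} infers from $\beta_\pm=\pm\lambda t^{\kappa/2}+o(t^{\kappa/2})$ that $\bR$ separates $\beta_+$ from $\beta_-$ for all $t$ outside finitely many arcs. This is the step that fails. When $\lambda t^{\kappa/2}$ is nearly real, the error terms can decide both signs.
\end{Remark}

\section{Appendix}

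We finish by determining when \cite[Theorem 1]{LR} holds as originally worded. We keep the notation of Section \ref{sec:proof}.

\begin{Proposition}
The set $U$ is dense in some punctured disc around $0$ if and only if, at every node, $\beta_-=R(\beta_+)$ for a convergent power series $R$ with real coefficients. In that case $U=V$ near $0$.
\end{Proposition}

\begin{proof}
If $R$ exists, then $R(g)=-g+O(g^2)$ by Theorem \ref{thm:asymptotic}. Being real, it exchanges the upper and lower half planes near $0$. So $U=V$ near $0$, and this set is dense.

Conversely, assume that $U$ is dense near $0$ and fix a node. By continuity, $\Im\beta_+\cdot\Im\beta_-\leqslant0$ for all small $s$. Replace $s$ by a local coordinate $\sigma$ such that $\beta_+=\sigma^\kappa$, and write $\beta_-=\sum c_n\sigma^n$. The function $\Im\beta_+$ changes sign across the rays $\arg\sigma=0$ and $\arg\sigma=\pi/\kappa$, so $\Im\beta_-$ vanishes on both. Hence $c_n$ and $c_ne^{in\pi/\kappa}$ are real for all $n$. It follows that $c_n=0$ unless $\kappa$ divides $n$, and we take $R(g)=\sum c_{\kappa n}g^n$.
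\end{proof}

\begin{thebibliography}{BIMS15}

\bibitem[BIMS15]{BIMS}
E. Brugall\'e, I. Itenberg, G. Mikhalkin and K. Shaw.
\newblock Brief introduction to tropical geometry.
\newblock arXiv:1502.05950.

\bibitem[Lan19]{L19}
L. Lang.
\newblock Amoebas of curves and the Lyashko-Looijenga map.
\newblock {\em J. Lond. Math. Soc.}, 100, 2019. arXiv:1701.01720.

\bibitem[LR22]{LR}
L. Lang and A. Renaudineau.
\newblock Patchworking the Log-critical locus of planar curves.
\newblock {\em J. Reine Angew. Math.}, 792:115--143, 2022. arXiv:2103.02576.

\bibitem[Mik00]{Mikh}
G. Mikhalkin.
\newblock Real algebraic curves, the moment map and amoebas.
\newblock {\em Ann. of Math.}, 151:309--326, 2000.

\bibitem[MR16]{MR}
G. Mikhalkin and A. Renaudineau.
\newblock Tropical limit of log-inflection points for planar curves.
\newblock arXiv:1612.04083.

\bibitem[Shu02]{Shu}
E. Shustin.
\newblock Patchworking singular algebraic curves, non-Archimedean amoebas and enumerative geometry.
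\newblock arXiv:math/0211278.

\bibitem[Vir84]{Viro}
O. Viro.
\newblock Gluing of plane real algebraic curves and constructions of curves of degrees 6 and 7.
\newblock In {\em Topology (Leningrad, 1982)}, Lecture Notes in Math. 1060, pages 187--200. Springer, 1984.

\end{thebibliography}

\end{document}
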